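\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Pointwise Kramers--Smoluchowski asymptotics]{Pointwise asymptotics for the Kramers--Smoluchowski equation, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kramers--Smoluchowski equation at low temperature $h$ for an arbitrary confining Morse potential and arbitrary compactly supported initial distributions. For all $t\geq C/h$ one finite Markov chain gives the solution pointwise on compact sets, with a \emph{relative} error $\OO(\log(1/h)(t^{-1}+h^{-1}e^{-S/h}))$, where $S$ is the smallest Arrhenius number. The order of the time threshold and the first error term are optimal. We also replace the chain by one with Eyring--Kramers rates, on all time scales at once. In the absence of saddle connections this costs $\OO(h)$ in $L^1$. In their presence the rescaled solution need not have a limit.
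\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle in a potential $\varphi$, at temperature $h$, has a probability density which solves the Kramers--Smoluchowski equation
\begin{equation}\label{eq:KS}
\partial_t\rho=\nabla\cdot(h\nabla\rho+\rho\nabla\varphi),\qquad \rho|_{t=0}=\rho_0 .
\end{equation}
For small $h$ one expects it to reduce to a linear system for the masses of the wells. Such reductions were justified in \cite{PSV,ET,ST}. Michel and Zworski \cite{MZ} obtained one which is uniform in time. Their main theorem gives convergence in the sense of distributions, for prepared data, when all minima have the same height and all saddle points have the same height. In this paper we remove the assumptions on the heights, allow unprepared data, and prove a pointwise estimate with a relative error.

Let $\varphi\in C^\infty(\R^d)$ be a Morse function such that, outside a compact set,
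\begin{equation}\label{eq:hyp}
|\nabla\varphi|\geq 1/C,\qquad |\varphi''|\leq C|\nabla\varphi|^2,\qquad \varphi(x)\geq |x|/C .
\end{equation}
We normalize $\min\varphi=0$ and denote the local minima by $\m_1,\dots,\m_N$, with $N\geq2$. For $i\ne j$ let $H_{ij}$ be the least $H$ for which $\m_i$ and $\m_j$ lie in one component of $\{\varphi\leq H\}$. The smallest Arrhenius number is
\[
S=\min_{i\neq j}\big(H_{ij}-\varphi(\m_i)\big)>0 .
\]
Put
\[
L=h\Delta-\nabla\varphi\cdot\nabla,\qquad d\mu=e^{-\varphi/h}dx,\qquad \ell=\log(1/h).
\]
Let $W_n$ be the indicator function of the ball $B_n=B(\m_n,\sqrt h)$ and let $W=\sum W_n$. Kill the diffusion $dX=-\nabla\varphi(X)dt+\sqrt{2h}\,d\beta$, where $\beta$ is a Brownian motion, at the rate $W$. Let $q_n(x)$ be the probability that, started at $x$, it is killed in $B_n$. Thus $q_n$ is the bounded solution of
\[
(W-L)q_n=W_n .
\]
We define
\begin{equation}\label{eq:defQ}
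M_n=\int q_n\,d\mu,\qquad \gamma_n=\frac{q_ne^{-\varphi/h}}{M_n},\qquad
c_{ij}=\int_{B_i}q_j\,d\mu,\qquad Q_{ij}=\frac{c_{ij}}{M_i}\quad(i\neq j),
\end{equation}
and choose the diagonal of $Q$ so that its rows sum to zero. We have $c_{ij}=c_{ji}$, so $Q$ generates a reversible Markov chain. The probability density $\gamma_n$ is exponentially close in $L^1$ to the Gibbs state of the $n$-th well, and $\gamma_n\to\delta_{\m_n}$.

\begin{theorem}\label{t:main}
Let $\varphi$ be a Morse function satisfying \eqref{eq:hyp} and let $K\subset\R^d$ be compact. There are $C,h_0>0$ with the following property. Let $0<h<h_0$, let $\rho_0$ be a probability measure supported in $K$, and let the row vector $\alpha$ solve
\[
\partial_t\alpha=\alpha Q,\qquad \alpha_n(0)=\int q_n\,d\rho_0 .
\]
Then for all $t\geq C/h$ and $x\in K$,
\begin{equation}\label{eq:main}
\left|\frac{\rho(t,x)}{\sum_n\alpha_n(t)\gamma_n(x)}-1\right|\leq C\ell\left(\frac1t+\frac{e^{-S/h}}{h}\right).
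\end{equation}
For the same $t$,
\begin{equation}\label{eq:L1}
\Big\|\rho(t)-\sum_n\alpha_n(t)\gamma_n\Big\|_{L^1(\R^d)}\leq C\ell h^{-1}e^{-S/h}.
\end{equation}
If instead $\rho_0=\sum\alpha_n(0)\gamma_n$, with $\alpha(0)$ any probability vector, then \eqref{eq:L1} holds for all $t\geq0$.
\end{theorem}

Since the error in \eqref{eq:main} is relative, the theorem gives the density at saddle points, and in wells which carry an exponentially small part of the mass. The estimate fails for $t\leq c/h$ when $c$ is small. For a double well, no choice of two-state chain and of non-negative profiles improves the term $\ell/t$, up to $t=e^{S/h}$. See Theorem \ref{t:sharp} in \S\ref{s:ex} for both statements. We do not claim that the factor $h^{-1}$ in the second term is optimal.

The second result makes the chain explicit. A critical point $\s$ of index one is \emph{separating} if it lies on the boundary of two distinct components of $\{\varphi<\varphi(\s)\}$. We write $\s\in\mathcal S_{ij}$ if one of these contains $\m_i$ and the other contains $\m_j$; then $\varphi(\s)=H_{ij}$. Let $-\nu(\s)$ be the negative eigenvalue of $\varphi''(\s)$, and put
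\[
\kappa_\s=\frac{(2\pi h)^{d/2}\,\nu(\s)}{2\pi|\det\varphi''(\s)|^{1/2}}\,e^{-\varphi(\s)/h},\qquad
\widetilde M_n=\frac{(2\pi h)^{d/2}}{(\det\varphi''(\m_n))^{1/2}}\,e^{-\varphi(\m_n)/h}.
\]
Given weights $\theta_{ij}(\s)$, the Eyring--Kramers generator is defined by
\[
\widetilde Q_{ij}=\widetilde M_i^{-1}\sum_{\s\in\mathcal S_{ij}}\theta_{ij}(\s)\,\kappa_\s,\qquad i\neq j .
\]
Two trajectories of $-\nabla\varphi$ leave each separating saddle. We say that such a trajectory \emph{leads to} $\m_n$ if it enters a component of some set $\{\varphi<H\}$ in which $\m_n$ is the only local minimum. This is the case if it converges to $\m_n$.

\begin{theorem}\label{t:EK}
Let $\varphi$ be a Morse function satisfying \eqref{eq:hyp}.

{\rm(i)} With $\theta_{ij}(\s)=4q_i(\s)q_j(\s)$ we have $\sup_{t\geq0}\|e^{tQ}-e^{t\widetilde Q}\|\to0$ as $h\to0$.

{\rm(ii)} Suppose that every trajectory leaving a separating saddle leads to a minimum. Let $\theta_{ij}(\s)=1$ if the two trajectories leaving $\s$ lead to $\m_i$ and $\m_j$, and $\theta_{ij}(\s)=0$ otherwise. Then
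\[
\sup_{t\geq0}\|e^{tQ}-e^{t\widetilde Q}\|\leq Ch .
\]
For any $k$ the bound becomes $C_kh^k$ when each $\kappa_\s$ and each $\widetilde M_n$ is multiplied by a suitable polynomial $1+a_1h+\dots+a_{k-1}h^{k-1}$.
\end{theorem}

Hence \eqref{eq:L1} holds with $\widetilde Q$ in place of $Q$, with the errors $o(1)$, $\OO(h)$ and $\OO(h^k)$ respectively. The weights in (i) cannot in general be replaced by constants. In every dimension $d\geq3$ there is a potential for which the solution has no limit on one of the exponential time scales (Theorem \ref{t:counter}).

The potentials of \cite{MZ} satisfy the hypothesis of (ii). The parameter $\epsilon^2$ there is our $h$, and the rescaled time $\tau$ corresponds to $t=2\tau e^{S/h}$. For those potentials we obtain convergence in $L^1$ at the rate $\OO(h)$, uniformly for $\tau\geq0$, when $\rho_0=\sum\alpha_n(0)\gamma_n$. For $\tau\geq\tau_0>0$ all $\alpha_n$ are bounded below, so the Eyring--Kramers chain gives $\rho$ pointwise on $K$ up to a factor $1+\OO(h)$, for any initial distribution in $K$.

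For general Morse potentials the closest result is that of Landim, Lee and Seo \cite{LLS}. They find the limit of the solution of the dual equation on each time scale, at points in the basin of a minimum, assuming that the trajectories leaving the relevant saddles converge to minima. They also allow non-reversible drifts with a Gibbs measure, which we do not. Lee \cite{Lee} studies the distance to equilibrium in total variation in that setting. In the reversible case Theorem \ref{t:EK} supplies a rate and a full expansion, uniformly across the time scales, and treats potentials with saddle connections. Theorem \ref{t:counter} shows that the limits in \cite{LLS} can fail to exist without their assumption.

The small eigenvalues of $L$ were computed in \cite{BGK,HKN}, and without genericity assumptions in \cite{Mi,BLM}; the last paper also gives $L^2$ estimates for the semigroup. Berglund \cite{Be} approximates discrete time metastable processes by finite chains uniformly in time, and Kurtz and Swanson \cite{KS} couple the diffusion to a finite chain. To our knowledge the errors in earlier reductions to a finite chain are additive, and do not give \eqref{eq:main}.

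Several ingredients of the proofs are borrowed. Equilibrium potentials serve as quasi-modes in \cite{BGK}, chains like \eqref{eq:defQ} appear in \cite{SNLSV}, and killing at a finite rate is used in \cite{BG}. As in \cite{MZ}, we restrict the equation to the low-lying eigenspace. The main new steps are Lemma \ref{l:cond}, which bounds the lifetime of the conditioned diffusion in the spirit of \cite{CM}, and the entrywise estimates of Propositions \ref{p:space} and \ref{p:pert}. Entrywise perturbation bounds for stationary distributions go back at least to \cite{OC}.

Throughout, $h$ is small and $C,c>0$ are independent of $h$. Inequalities and absolute values of vectors and matrices are understood entrywise. We write $\la\cdot,\cdot\ra$ for the scalar product of $L^2(\mu)$, $M=\operatorname{diag}(M_n)$, and $\la u,v\ra_M=\sum M_nu_nv_n$.

\section{Reduction to a finite chain}

The operator $-L$ is essentially self-adjoint on $C_c^\infty\subset L^2(\mu)$. Multiplication by $e^{-\varphi/2h}$ conjugates it to
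\begin{equation}\label{eq:Witten}
-h\Delta+\frac{|\nabla\varphi|^2}{4h}-\frac{\Delta\varphi}2 ,
\end{equation}
which is $h^{-1}$ times the Witten Laplacian of $\varphi/2$. We use one classical fact about it: under \eqref{eq:hyp} there is $c_0>0$ such that, for small $h$, the spectrum of $-L$ in $[0,c_0]$ consists of exactly $N$ eigenvalues, counted with multiplicity. See \cite{HS,HKN} or \cite[Proposition 1]{MZ}. Let $E$ be the corresponding eigenspace. We may assume that $K$ is a ball containing all critical points in its interior.

\subsection{The killed diffusion}
Let $T$ be the killing time and $Gf(x)=\mathbb E_x\int_0^Tf(X_t)\,dt$. The operator $G$ inverts $W-L$, preserves positivity and is symmetric with respect to $\mu$, and $q_n=GW_n$. By It\^o's formula, for non-negative $w,f_1,f_2$ with $w$ locally in $W^{2,p}$ for all $p<\infty$,
\begin{equation}\label{eq:comp}
(W-L)w\geq f_1-f_2\quad\Longrightarrow\quad Gf_1\leq w+Gf_2 .
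\end{equation}
By the strong Markov property, for $f\geq0$ a bound $Gf\leq a$ or $Gf\leq aq_n$ on the support of $f$ extends to $\R^d$.

In the variable $(x-\m_n)/\sqrt h$ the diffusion has a fixed noise and a locally bounded drift. So for each fixed $R$, from any point of $B(\m_n,R\sqrt h)$, it is killed in $B_n$ before time $1$ with probability at least $c$. This gives the first two of the following estimates:
\begin{equation}\label{eq:local}
\begin{gathered}
q_n\geq c\ \text{ on }B(\m_n,R\sqrt h),\qquad G\ind_{B(\m_n,R\sqrt h)}\leq C,\\
G(W_nf)\geq \frac{c}{\mu(B_n)}\int_{B_n}f\,d\mu\ \text{ on }B_n,\qquad f\geq0 .
\end{gathered}
\end{equation}
The third is the lower bound for the Dirichlet Green function of $B(\m_n,2\sqrt h)$ in the same variable.

For $x$ in a compact set, rescaling the ball with centre $x$ and radius $h/(|\nabla\varphi(x)|+\sqrt h)$ turns $W-L$ into a multiple of a uniformly elliptic operator with bounded coefficients. Hence $q_n$ satisfies a uniform Harnack inequality on these balls; near $B_n$, where the equation is inhomogeneous, use $c\leq q_n\leq 1$. A chain of $C(1+|x-\s|^2/h)$ such balls joins $x$ to any critical point $\s$. Together with interior estimates this gives, on compact sets,
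\begin{equation}\label{eq:Harnack}
\Big|\log\frac{q_n(x)}{q_n(\s)}\Big|\leq C\Big(1+\frac{|x-\s|^2}h\Big),\qquad |\nabla q_n|\leq C\,\frac{|\nabla\varphi|+\sqrt h}{h}.
\end{equation}

\begin{lemma}\label{l:time}
We have $G1\leq C\ell(1+\varphi)$. Moreover $\sum q_n=1$, and $q_n\geq e^{-C/h}$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $\s$ be a critical point which is not a minimum. Near $\s$ write its stable manifold as $\{y=0\}$, where $dy(\s)$ is the orthogonal projection on the unstable space. In a small neighbourhood of $\s$ we have $y\cdot Ly\geq c|y|^2-Ch|y|$, hence $L|y|^2\geq c(|y|^2+h)$. For a large constant $R$ the function $\psi_\s=-\log(|y|^2+Rh)$ therefore satisfies
\[
L\psi_\s\leq-\frac{c(|y|^2+h)-C|y|^2/R}{|y|^2+Rh}\leq-c'
\]
there. Near a minimum $\s$ put $\psi_\s=\log(|x-\s|^2+h)$. Then $L\psi_\s\leq C$, and $L\psi_\s\leq-c'$ for $|x-\s|\geq R\sqrt h$.

Let $\chi_\s$ be cut-off functions supported in these neighbourhoods and equal to $1$ near $\s$, and set
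\[
\psi=\ell\varphi+a\sum_\s\chi_\s\psi_\s+C\ell\geq0 .
\]
By \eqref{eq:hyp}, $L\varphi\leq Ch-|\nabla\varphi|^2/2$. The terms of $L\psi$ containing derivatives of $\chi_\s$ are $\OO(a\ell)$ and are supported where $|\nabla\varphi|\geq c$. For small $a>0$ they are absorbed by $\ell L\varphi$. Thus $(W-L)\psi\geq c-C\sum_n\ind_{B(\m_n,R\sqrt h)}$, and \eqref{eq:comp}, \eqref{eq:local} give the bound on $G1$.

In particular $T<\infty$ almost surely, so $\sum q_n=1$. The lower bound holds on $K$ by \eqref{eq:local} and \eqref{eq:Harnack}. It holds everywhere because the diffusion must enter $K$ before it is killed.
\end{proof}

The next lemma says that the time spent in a compact set remains $\OO(\ell)$ on average when the diffusion is conditioned to be killed in $B_n$, however unlikely this event is.

\begin{lemma}\label{l:cond}
For every compact $K'$ we have $G(\ind_{K'}q_n)\leq C\ell q_n$ on $\R^d$.
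\end{lemma}

\begin{proof}
Put $f=h\log q_n-\varphi/2$ and $L_f=h\Delta+2\nabla f\cdot\nabla$. Direct computation gives
\[
(W-L)(q_nw)=-q_nL_fw+W_nw,\qquad
L_ff=|\nabla f|^2+\frac{|\nabla\varphi|^2}4-\frac{h\Delta\varphi}2+h\frac{Lq_n}{q_n}.
\]
Let $U$ be the union of the balls $U_\s=B(\s,R\sqrt h)$ over all critical points, with $R$ large. The function $Lq_n/q_n=W-W_n/q_n$ is bounded and supported in $U$. Hence
\[
L_ff\geq|\nabla f|^2+|\nabla\varphi|^2/8-Ch\ind_U .
\]
Define $F$ by $F(-\infty)=0$ and
\[
F'(r)=\sum_\s\vartheta(r-f(\s)),\qquad \vartheta(r)=(r^2+h^2)^{-1/2}(1+r^2)^{-1}.
\]
Then $0\leq F\leq C\ell$ and $h|F''|\leq F'\leq C/h$.

Let $x\in K'\setminus U$ and let $\s$ be the nearest critical point. By \eqref{eq:Harnack}, $|f(x)-f(\s)|+h\leq C|x-\s|^2\leq C|\nabla\varphi(x)|^2$, so $F'(f)|\nabla\varphi|^2\geq c$ at $x$. Therefore
\[
L_f(F\circ f)=F'(f)L_ff+hF''(f)|\nabla f|^2\geq c\ind_{K'}-C\ind_U .
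\]
Applying \eqref{eq:comp} to $q_n(\sup F-F\circ f)$ we obtain
\[
G(\ind_{K'}q_n)\leq C\ell q_n+C\sum_\s G(\ind_{U_\s}q_n).
\]
On $\overline{U_\s}$ we have $G(\ind_{U_\s}q_n)\leq(\sup_{U_\s}q_n)\,G1\leq C\ell q_n$, by \eqref{eq:Harnack} and Lemma \ref{l:time}. This bound extends to $\R^d$.
\end{proof}

\subsection{Size of the coefficients}\label{s:size}
We first write $c_{ij}$ as a flux. Let $H=H_{ij}$ and let $\Omega$ be the component of $\{\varphi<H\}$ containing $\m_i$; it does not contain $\m_j$. The set $\{\varphi<H\}$ is connected near a regular point and near a critical point of index at least two. So $\overline\Omega$ meets the closure of $\{\varphi\leq H\}\setminus\overline\Omega$ only in a finite set $\Sigma$ of separating saddles. At $\s\in\Sigma$ take orthonormal coordinates $(x_1,x')$ in which
\begin{equation}\label{eq:coord}
\varphi=H-\tfrac12\nu x_1^2+\tfrac12\sum_{a\geq2}\nu_ax_a^2+\OO(|x|^3),\qquad \nu,\nu_a>0,
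\end{equation}
and $\Omega$ lies on the side $x_1<0$. Near $\s$ the hyperplane $x_1=0$ separates the two closed sets above. A partition of unity now gives a bounded smooth open set $D$ which equals $\{x_1<0\}$ near each $\s\in\Sigma$, with $D\cap\{\varphi<H\}=\Omega$ and $\varphi>H$ on $\partial D\setminus\Sigma$. Integrate the identity $q_iLq_j-q_jLq_i=q_jW_i-q_iW_j$ over $D$ against $\mu$. By \eqref{eq:Harnack}, for any small fixed $r$,
\begin{equation}\label{eq:flux}
c_{ij}=\sum_{\s\in\Sigma}h\int_{x_1=0,\ |x'|<r}(q_i\partial_1q_j-q_j\partial_1q_i)\,e^{-\varphi/h}dx'+\OO(e^{-(H+c)/h}).
\end{equation}

\begin{lemma}\label{l:size}
Let $\chi$ be a fixed cut-off function with small support, equal to $1$ near $\m_n$. Then $\|q_n-\chi\|_{L^1(\mu)}\leq e^{-(\varphi(\m_n)+c)/h}$. The quotient $M_n/\widetilde M_n$ has an expansion in powers of $h$ with leading term $1$, and
\[
e^{-C/h}\leq c_{ij}\leq Ch^{d/2}e^{-H_{ij}/h}.
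\]
\end{lemma}

\begin{proof}
We have $q_n-\chi=G(L\chi)$, so by symmetry $\|q_n-\chi\|_{L^1(\mu)}\leq\la|L\chi|,G1\ra$. Lemma \ref{l:time} gives the first claim, and Laplace's method gives the second. The bounds on $c_{ij}$ follow from Lemma \ref{l:time} and from \eqref{eq:flux}, \eqref{eq:Harnack}.
\end{proof}

We can therefore fix $\lambda=Ce^{-S/h}\geq\max_i|Q_{ii}|$. Put
\[
\Lambda=Q+2\lambda I\geq|Q| .
\]
The matrix $M\Lambda$ is symmetric and the rows of $\Lambda$ sum to $2\lambda$. Since $M_j\leq C\mu(B_j)$, \eqref{eq:Harnack} and $\sum q_n=1$ give
\begin{equation}\label{eq:qB}
|q_n-\delta_{jn}|\leq C\Lambda_{jn}\quad\text{on }B_j .
\end{equation}
To deal with infinity we set $\hat q_n=q_n+V$, where $V=e^{(\varphi-H_0)/4h}\in L^2(\mu)$. If the constant $H_0$ is large enough, then
\begin{equation}\label{eq:qhat}
\begin{gathered}
\hat q_n\leq2q_n\ \text{ on }K,\qquad G\hat q_n\leq C\ell\hat q_n\ \text{ on }\R^d,\\
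|\la q_i,q_j\ra-M_i\delta_{ij}|\leq C\ell M_i\Lambda_{ij},\qquad \la\hat q_i,\hat q_j\ra\leq CM_i(I+\ell\Lambda)_{ij}.
\end{gathered}
\end{equation}
The first bound follows from $q_n\geq e^{-C/h}$. By \eqref{eq:hyp}, $(W-L)V\geq V-C\ind_KV$, so $GV\leq V+C\ell\sup_KV\leq\hat q_n$. Since $q_n\leq\ind_{\{\varphi\leq H_0\}}q_n+V$, Lemma \ref{l:cond} gives the second bound. For $i\neq j$ it follows that $\la q_i,q_j\ra=\la W_i,Gq_j\ra\leq C\ell c_{ij}$. As $\sum_j\la q_i,q_j\ra=M_i$, this is the third bound. For the fourth, note that $\la V,1+V\ra\leq Ce^{-H_0/4h}\leq\min c_{ij}$.

\subsection{The low-lying eigenspace}
We write $q=(q_1,\dots,q_N)$ as a row, and $\la f,g\ra$ for the matrix $(\la f_i,g_j\ra)$ when $f,g$ are rows of functions. Errors are measured by the matrix
\[
\omega=\sum_{k\geq1}k^{-2}(R\ell\Lambda)^k ,
\]
where $R$ is a large constant. For small $h$ the series converges and $\|\omega\|=\OO(\ell\lambda)$. The matrix $\omega$ has positive entries and commutes with $Q$, $M\omega$ is symmetric, and
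\begin{equation}\label{eq:omega}
\ell\Lambda\leq\omega/R,\qquad \ell\Lambda\omega\leq4\omega/R,\qquad \omega^2\leq16\omega .
\end{equation}

\begin{proposition}\label{p:space}
For $R$ large and $h$ small, $E$ has a basis $g=(g_1,\dots,g_N)$ with $\la q,g\ra=M$ such that $g$ and its dual basis in $E$, written as a column $g^*$, satisfy
\begin{equation}\label{eq:g}
|g-q|\leq\hat q\,\omega,\qquad |g^*-M^{-1}q^T|\leq\omega M^{-1}\hat q^T .
\end{equation}
The matrix $A$ defined by $Lg=gA$ annihilates $(1,\dots,1)^T$, and for $v,w\in\R^N$
\begin{equation}\label{eq:A}
|\la(A-Q)w,v\ra_M|\leq\sum_{a\neq b}c_{ab}\,(\omega|w|)_a\,|v_a-v_b| .
\end{equation}
\end{proposition}

\begin{proof}
Let $B=\bigcup B_j$, and let $P$ replace a function on $B$ by its $\mu$-average on each $B_j$. We look for a row $e$ of functions on $\R^d$, a row $r$ of functions on $B$ with $Pr=0$, and a matrix $A$, such that
\begin{equation}\label{eq:system}
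\begin{aligned}
e&=G(Wr)-G(q+e)A,\\
r&=(1-P)\big(q+G(Wr)-G(q+e)A\big)|_B,\\
MA&=MQ+\la Lq,r\ra-\big(\la q,q+e\ra-M\big)A .
\end{aligned}
\end{equation}
In this proof $\|e\|,\|r\|,\|A\|$ denote the best constants in
\[
|e|\leq\|e\|\,\hat q\omega,\qquad |r_n|\leq\|r\|\,\omega_{jn}\ \text{ on }B_j,\qquad \ell|A|\leq\|A\|\,\omega ,
\]
and constants are independent of $R$.

On $B_j$, consider the operator $f\mapsto G(W_jf)$ acting on functions of mean zero. By the last estimate in \eqref{eq:local} and $GW_j\leq1$, we have $|G(W_jf)|\leq(1-c)\sup|f|$. By symmetry the mean of $G(W_jf)$ equals that of $(q_j-1)f$, which is $\OO(\lambda)\sup|f|$. The other balls contribute to $G(Wr_n)$ at most $\sum_{k\neq j}q_k\omega_{kn}\|r\|\leq C(\Lambda\omega)_{jn}\|r\|$ on $B_j$. Next,
\begin{equation}\label{eq:Lq}
L(qv)=\sum_{a\neq b}W_aq_b\,(v_b-v_a),\qquad v\in\R^N,
\end{equation}
so $|\la Lq,r\ra|\leq M\Lambda\omega\|r\|$. Let $e',r',A'$ be the values which the right-hand sides of \eqref{eq:system} assign to $e,r,A$. Using also \eqref{eq:qB}, \eqref{eq:qhat} and \eqref{eq:omega}, we find
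\begin{align*}
\|e'\|&\leq\|r\|+C\|A\|+C\|e\|\|A\|,\\
\|r'\|&\leq C/R+(1-c/2+C/R)\|r\|+C\|A\|+C\|e\|\|A\|,\\
\|A'\|&\leq 1/R+(C/R)(\|r\|+\|A\|)+C\|e\|\|A\| .
\end{align*}
These bounds hold separately for the constant, linear and bilinear parts of the map. For $\delta$ small and then $R$ large, the linear part is a strict contraction in the norm $\delta^2\|e\|+\delta\|r\|+\|A\|$, uniformly in $R$. Hence \eqref{eq:system} has a solution of norm $\OO(1/R)$.

Put $g=q+e$. Since $Pr=0$ and $Lq_j=Wq_j-W_j$, the first and third equations give
\[
\la W_j,g_n\ra=\mu(B_j)\delta_{jn}+\big(MQ+\la Lq,r\ra-\la q,g\ra A\big)_{jn}=\mu(B_j)\delta_{jn}.
\]
The second equation then says that $g_n=W_n+r_n$ on $B$. Applying $W-L$ to the first equation gives $(W-L)g=Wg-gA$, that is, $Lg=gA$. The $g_n$ are linearly independent and belong to $L^2(\mu)$, and the eigenvalues of $A$ are $\OO(\lambda)$. So the $g_n$ span $E$.

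By \eqref{eq:qhat}, $Y=M^{-1}\la q,g\ra$ satisfies $|Y-I|\leq C\omega/R$. By \eqref{eq:omega} and the Neumann series, so does $Y^{-1}$. Replace $g$ by $gY^{-1}$ and $A$ by $YAY^{-1}$. Then $\la q,g\ra=M$ and $|g-q|\leq C\hat q\omega/R$. Since $\omega^TM=M\omega$, we get in the same way $|\la g,g\ra^{-1}M-I|\leq C\omega/R$. As $g^*=\la g,g\ra^{-1}g^T$, \eqref{eq:g} follows for $R$ large.

The constant $1$ belongs to $E$ and $\la q_n,1\ra=M_n$, so $\sum g_n=1$ and $A(1,\dots,1)^T=0$. Finally $MA=\la Lq,g\ra$, and \eqref{eq:Lq} gives
\[
\la(A-Q)w,v\ra_M=\sum_{a\neq b}(v_b-v_a)\,\la W_aq_b,\,gw-w_a\ra .
\]
On $B_a$ we have $|gw-w_a|\leq(C/R)(\omega|w|)_a$, which proves \eqref{eq:A}.
\end{proof}

\subsection{Relative estimates for finite chains}
From now on $R$ is fixed. We have to compare $e^{tA}$ with $e^{tQ}$ entry by entry, for times which may be exponentially larger than $1/\|A-Q\|$. By Lemma \ref{l:size} all entries of $e^{Q}$ are at least $e^{-C/h}$, and so are those of $e^{tQ}$ for $t\geq1$.

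\begin{lemma}\label{l:chain}
{\rm(a)} For $t>0$ we have $tQe^{tQ}\leq Ne^{tQ}$.

{\rm(b)} For $t\geq1$ we have $-tQe^{tQ}\leq C(h^{-1}+\log t)e^{tQ}$.

{\rm(c)} If $z>0$ and $u,v\in\R^N$ satisfy $Qu\leq zu$ and $Qv\leq zv$, then for $a\neq b$
\[
c_{ab}\,u_a|v_a-v_b|\leq\la(z-Q)u,v\ra_M .
\]
\end{lemma}

\begin{proof}
Split a path of the chain from $i$ to $j$ at its last exit from $i$, and repeat with the remaining part. This gives
\[
(e^{tQ})_{ij}=\sum Q_{i_0i_1}\cdots Q_{i_{r-1}i_r}\,(f_0*\dots*f_r)(t).
\]
The sum is over sequences $i=i_0,\dots,i_r=j$ of distinct states, and $f_k(t)$ is the probability of going from $i_k$ to $i_k$ in time $t$ while avoiding $i_0,\dots,i_{k-1}$. By reversibility and the spectral theorem, $f_k$ is the Laplace transform of a probability measure on $[0,\infty)$. Writing the convolution as an integral over a simplex, we get
\[
(f_0*\dots*f_r)(t)=t^r\int_0^\infty e^{-t\xi}\,dm(\xi),
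\]
where $m$ is a positive measure of mass at most $1$. As $r<N$, (a) follows. For $\Theta\geq1$ and $x\geq0$ we have $xe^{-x}\leq\Theta e^{-x}+\Theta e^{-\Theta}$, so
\[
-t\partial_t(e^{tQ})_{ij}\leq\Theta(e^{tQ})_{ij}+Ct^N\Theta e^{-\Theta},\qquad t\geq1 .
\]
The choice $\Theta=C(h^{-1}+\log t)$ gives (b).

For (c) let $\mathcal R=(z-Q)^{-1}$. Let the single rate $x=Q_{ab}$ vary, keeping the row sums zero. In Cramer's formula for $\mathcal R_{ij}$ the numerator and the denominator are affine in $x$ and non-negative for all $x\geq0$. Their coefficients are thus non-negative, and $|x\partial_x\mathcal R_{ij}|\leq\mathcal R_{ij}$. This reads
\[
Q_{ab}\mathcal R_{ia}|\mathcal R_{aj}-\mathcal R_{bj}|\leq\mathcal R_{ij}.
\]
Multiply by $M_i((z-Q)u)_i((z-Q)v)_j\geq0$, sum over $i,j$, and use $M_i\mathcal R_{ia}=M_a\mathcal R_{ai}$.
\end{proof}

By (a), $\Lambda^ke^{tQ}\leq(N/t+2\lambda)^ke^{tQ}$ for all $k$. Hence, for $t\geq C\ell$,
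\begin{equation}\label{eq:omegaQ}
\omega e^{tQ}\leq 2R\ell\Lambda e^{tQ}\leq C\ell(t^{-1}+\lambda)e^{tQ}.
\end{equation}

\begin{proposition}\label{p:pert}
For $t\geq\ell$ we have $|e^{tA}-e^{tQ}|\leq C\ell(t^{-1}+\lambda/h)\,e^{tQ}$. For all $t\geq0$ we have $\|e^{tA}-e^{tQ}\|\leq C\ell\lambda/h$.
\end{proposition}

\begin{proof}
Let $\Pi_{ij}=M_j/\sum_nM_n$. The lower bound on $e^Q$ allows us to fix $t_1=e^{C/h}\geq1/\lambda$ such that $|e^{tQ}-\Pi|\leq\lambda\Pi$ for $t\geq t_1$.

First let $t\leq2t_1$. Let $u(t)$ and $w(t)$ be the $n$-th columns of $e^{tQ}$ and $e^{tA}$, and let $v(t)$ be the $i$-th column of $e^{tQ}$. Put $k(t)=M_iu_i(t)$, so that $k(s+s')=\la u(s),v(s')\ra_M$. Let $s_0=R'\ell$ with $R'$ large, let $t'=t+s_0$, and let $m(t)$ be the best constant in
\[
|w(s)|\leq m(t)\,u(s+s_0),\qquad 0\leq s\leq t .
\]
Duhamel's formula, \eqref{eq:A} and \eqref{eq:omegaQ} give
\[
\begin{gathered}
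M_i|w_i(t)-u_i(t)|\leq2R\ell\,m(t)\int_0^tJ(s)\,ds,\\
J(s)=\sum_{a\neq b}c_{ab}\,(\Lambda u(s+s_0))_a\,|v_a(t-s)-v_b(t-s)| .
\end{gathered}
\]
We bound $J$ in two ways. Since $\sum_{b\neq a}c_{ab}(v_a+v_b)\leq M_a(\Lambda v)_a$, for every $s$
\[
J(s)\leq\la\Lambda u(s+s_0),\Lambda v(t-s)\ra_M=M_i(\Lambda^2u(t'))_i\leq(N/t'+2\lambda)^2k(t').
\]
If $s$ and $t-s$ are both at least $1/\lambda$, then $\Lambda u(s+s_0)\leq C\lambda u(s+s_0)$. By part (a) of Lemma \ref{l:chain} we may apply part (c) with $z=N/\min(s,t-s)$. With part (b) this gives
\[
J(s)\leq C\lambda\big(zk(t')-k'(t')\big)\leq C\lambda\Big(\frac1{\min(s,t-s)}+\frac1{ht'}\Big)k(t').
\]
We use the second bound where it applies and the first elsewhere. As $\log(\lambda t)\leq C/h$, we obtain $\int_0^tJ\leq C(1/t'+\lambda/h)k(t')$. Thus
\[
|w(t)-u(t)|\leq C_1\ell\,(1/t'+\lambda/h)\,m(t)\,u(t'),
\]
where $C_1$ is independent of $R'$. Take $R'\geq4C_1$. Since $u(t)\leq e^{\lambda s_0}u(t')\leq2u(t')$, we get $m\leq2+m/2$ for small $h$, so $m\leq4$. By Lemma \ref{l:chain}(a), $u(t')\leq(t'/t)^Nu(t)\leq Cu(t)$ for $t\geq\ell$. This proves the first claim for $t\leq2t_1$.

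In particular $|e^{tA}-\Pi|\leq\eta\Pi$ on $[t_1,2t_1]$, with $\eta=C\ell\lambda/h<1$. We have $A\Pi=0$, and $\Pi A=0$ by \eqref{eq:A} with $v$ constant. Hence $|e^{jtA}-\Pi|=|(e^{tA}-\Pi)^j|\leq\eta\Pi$ for all integers $j\geq1$, which gives the first claim for $t\geq t_1$.

The second claim follows from the first when $t\geq1/\lambda$. For $t\leq1/\lambda$ it follows from Duhamel's formula, because \eqref{eq:A} gives
\begin{equation}\label{eq:AQ}
|A-Q|\leq\Lambda\omega=\OO(\ell\lambda^2).\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $p_t(x,y)$ be the kernel of $e^{tL}$ with respect to $\mu$, so that $\rho(t,y)=e^{-\varphi(y)/h}\int p_t(x,y)\,d\rho_0(x)$. Its part in $E$ is
\[
p^0_t(x,y)=g(x)e^{tA}g^*(y).
\]
The potential in \eqref{eq:Witten} is bounded below uniformly in $h$. The Feynman--Kac formula then gives $\|p_1(x,\cdot)\|^2_{L^2(\mu)}=p_2(x,x)\leq e^{C/h}$ on $K$. By the spectral gap, for $x,y\in K$ and $t\geq2$,
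\begin{equation}\label{eq:high}
|(p_t-p_t^0)(x,y)|+\|(p_t-p^0_t)(x,\cdot)\|_{L^1(\mu)}\leq e^{C/h-c_0t}.
\end{equation}

Put $\bar p_t(x,y)=q(x)e^{tQ}M^{-1}q(y)^T$ and $\varepsilon=\ell(t^{-1}+\lambda/h)$. For $x,y\in K$ and $t\geq C/h$, \eqref{eq:g}, Proposition \ref{p:pert} and \eqref{eq:omegaQ} give
\[
|p_t^0-\bar p_t|\leq q(x)\Big((1+C\varepsilon)(I+2\omega)e^{tQ}(I+2\omega)-e^{tQ}\Big)M^{-1}q(y)^T\leq C\varepsilon\,\bar p_t .
\]
Since $\bar p_t\geq e^{-C/h}$, the right-hand side of \eqref{eq:high} is at most $\bar p_t/t$ for $t\geq C'/h$. Integration against $\rho_0$ proves \eqref{eq:main}.

By \eqref{eq:g}, $\int g\,d\rho_0=\alpha(0)+\OO(\ell\lambda)$ and $\|g_n^*-q_n/M_n\|_{L^1(\mu)}=\OO(\ell\lambda)$. So \eqref{eq:L1} follows from \eqref{eq:high} and the second claim of Proposition \ref{p:pert}.

Now let $\rho_0=\gamma_n$. Then $\int g_j\gamma_n\,dx=\delta_{jn}$ and $\|q_n/M_n\|_{L^2(\mu)}\leq e^{C/h}$, so the same argument applies for $t\geq C/h$. By \eqref{eq:Lq}, $\|Lq_n\|_{L^1(\mu)}\leq2\lambda M_n$. Hence $\|\rho(t)-\gamma_n\|_{L^1}\leq2\lambda t$, and also $\alpha(t)-\alpha(0)=\OO(\lambda t)$. This covers $t\leq C/h$. \qed

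\section{Computation of the rates}

\subsection{The flux through a saddle}
Let $\Omega'$ be a component of a set $\{\varphi<H\}$ which does not contain $\m_n$. Then
\begin{equation}\label{eq:barrier}
q_n\leq Ce^{(\varphi-H)/2h}+Ce^{-c/h}\quad\text{on }\Omega'.
\end{equation}
Indeed, $w=e^{(\varphi-H)/2h}$ satisfies $Lw=(\Delta\varphi/2-|\nabla\varphi|^2/4h)w$, which is positive only within $\OO(\sqrt h)$ of the critical points. So $Lw\leq e^{-c/h}$ on $\Omega'\cap\{\varphi<H-C_1h\}$ if $C_1$ is large. On this set the maximum principle for $W-L$ gives $q_n\leq e^{C_1/2}(w+e^{-c/h}G1)$. On the rest of $\Omega'$ the bound is trivial.

\begin{proposition}\label{p:flux}
With the weights of Theorem \ref{t:EK}{\rm(i)},
\[
c_{ij}=\sum_{\s\in\mathcal S_{ij}}\theta_{ij}(\s)\kappa_\s+o\big(h^{d/2}e^{-H_{ij}/h}\big).
\]
If $\Omega_\pm$ are the two components adjacent to a separating saddle $\s$, then $\sum_{\m_n\in\Omega_\pm}2q_n(\s)\to1$.

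Under the hypothesis and with the weights of Theorem \ref{t:EK}{\rm(ii)}, for every $k$ the same formula holds with the remainder $\OO(h^{k+d/2}e^{-H_{ij}/h})$, after each $\kappa_\s$ is multiplied by a polynomial $1+a_1h+\dots+a_{k-1}h^{k-1}$. The coefficients depend only on the Taylor series of $\varphi$ at $\s$.
\end{proposition}

\begin{proof}
We use the coordinates \eqref{eq:coord}, with $\Omega_\pm$ on the side $\pm x_1>0$. Let $\Phi$ be the standard normal distribution function.

By elliptic estimates, any sequence $h\to0$ has a subsequence along which the functions $q_n(\sqrt h\,y)$ converge in $C^1_{\rm loc}$. The limits $U_n$ are bounded solutions of $\Delta U=\varphi''(\s)y\cdot\nabla U$, so they are invariant under the associated Ornstein--Uhlenbeck semigroup. In that process $y'$ is independent of $y_1$ and forgets its initial value in total variation. Hence $U_n$ depends only on $y_1$, and is an affine function of $\Phi(\sqrt\nu y_1)$. By \eqref{eq:barrier}, $U_n\to0$ as $y_1\to\pm\infty$ unless $\m_n\in\Omega_\pm$. Thus
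\[
U_n=2U_n(0)\,\Phi(\pm\sqrt\nu y_1)\ \text{ if }\m_n\in\Omega_\pm,\qquad U_n=0\ \text{ otherwise.}
\]
The identity $\sum U_n=1$ gives the second claim. For $\m_i\in\Omega_-$ and $\m_j\in\Omega_+$,
\[
U_i\partial_1U_j-U_j\partial_1U_i=4U_i(0)U_j(0)\sqrt{\nu/2\pi}\quad\text{on }y_1=0 .
\]
The first claim follows from \eqref{eq:flux} by dominated convergence, the domination being given by \eqref{eq:Harnack}.

For the last claim we use a Gaussian quasi-mode, as in \cite{BLM}. If $v=\Phi(\sigma/\sqrt h)$, then
\[
Lv=-(2\pi h)^{-1/2}e^{-\sigma^2/2h}\big(\nabla\varphi\cdot\nabla\sigma+\sigma|\nabla\sigma|^2-h\Delta\sigma\big).
\]
Give $x$ the weight $1$ and $h$ the weight $2$. For $\sigma=\sqrt\nu x_1$ the part of weight $1$ of the last bracket vanishes. The leading part of its linearization at this $\sigma$ is
\[
\nu x_1\partial_1+\sum_{a\geq2}\nu_ax_a\partial_a+\nu-h\Delta .
\]
On polynomials of a given weight this operator is triangular with positive diagonal, hence invertible. So for any $k$ there is a polynomial $\sigma=\sqrt\nu x_1+\OO(|x|^2+h)$ for which the bracket is $\OO((|x|^2+h)^k)$.

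Write the unstable curve of $\s$ as $x'=\psi(x_1)$ and put $\zeta=x'-\psi(x_1)$; if $d=1$ put $\zeta=0$. In a small fixed ball around $\s$ we have $|x|^2\leq C(\sigma^2+|\zeta|^2+h^2)$. There
\[
|Lv|\leq Ch^{-1/2}(|\zeta|^2+h)^k,\qquad L|\zeta|^{2k}\leq-c|\zeta|^{2k}+Ch^k,\qquad LG1=-1 .
\]
Let the trajectories leaving $\s$ lead to $\m_a\in\Omega_-$ and $\m_b\in\Omega_+$. On a bounded time interval the diffusion stays close to the gradient flow with probability $1-\OO(e^{-c/h})$. Together with \eqref{eq:barrier}, this shows that $q_b-v=\OO(e^{-c/h})$ near the two points where the unstable curve meets the boundary of the ball. On the rest of the boundary $|\zeta|\geq c$. The maximum principle now gives
\[
|q_b-v|\leq Ch^{-1/2}\big(|\zeta|^{2k}+C'h^k(1+G1)\big)\leq Ch^{-1}(|\zeta|^2+h)^k .
\]
Interior estimates at the scale $h$ bound the gradient of $q_b-v$ by $Ch^{-2}(|\zeta|^2+h)^k$ in a smaller ball. The same bounds hold for $q_a-(1-v)$, and for $q_n$ when $n\neq a,b$.

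Up to $\OO(h^{k-2}\kappa_\s)$, the contribution of $\s$ to \eqref{eq:flux} therefore vanishes unless $(i,j)=(a,b)$. In that case it equals
\[
h\int_{x_1=0,\,|x'|<r}\partial_1v\,e^{-\varphi/h}dx'=\Big(\frac h{2\pi}\Big)^{1/2}\int_{x_1=0,\,|x'|<r}\partial_1\sigma\;e^{-(\varphi+\sigma^2/2)/h}dx' .
\]
On $x_1=0$ we have $\sigma=\OO(|x'|^2+h)$. Laplace's method gives an expansion in powers of $h$ with leading term $\kappa_\s$. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{t:EK}}
Let $c^*_{ij}$ be the minimum of $\sum_{a\in I,\,b\notin I}c_{ab}$ over all sets $I$ with $i\in I$ and $j\notin I$.

\begin{lemma}\label{l:stab}
Let $\widetilde Q$ be a generator with $\widetilde Q_{ij}=\tilde c_{ij}/\widetilde M_i$, where $\tilde c_{ij}=\tilde c_{ji}\geq0$ and $\widetilde M_i>0$. If $|\widetilde M_i-M_i|\leq\delta M_i$ and $|\tilde c_{ij}-c_{ij}|\leq\delta c^*_{ij}$, then $\|e^{tQ}-e^{t\widetilde Q}\|\leq C_N\delta$ for all $t\geq0$.
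\end{lemma}

\begin{proof}
Let $\alpha(t)$ be a row of $e^{tQ}$ and $u_a=\alpha_a/M_a$, so that $\dot\alpha_a=\sum_bc_{ab}(u_b-u_a)$. For a set $I=\{a:u_a>r\}$,
\[
\sum_{a\in I,\,b\notin I}c_{ab}(u_a-u_b)=-\sum_{a\in I}\dot\alpha_a\leq\|\dot\alpha\|_1 .
\]
So each gap between consecutive values of $u$ lying between $u_i$ and $u_j$ is at most $\|\dot\alpha\|_1/c^*_{ij}$, and $c^*_{ij}|u_i-u_j|\leq N\|\dot\alpha\|_1$. The row $y_a=\widetilde M_au_a$ satisfies $\|y-\alpha\|_1\leq\delta$ and
\[
(\dot y-y\widetilde Q)_a=(\widetilde M_a-M_a)\dot u_a-\sum_b(\tilde c_{ab}-c_{ab})(u_b-u_a)=\OO_N(\delta\|\dot\alpha\|_1).
\]
Each $\dot\alpha_a$ is a sum of at most $N$ real exponentials, so it changes sign fewer than $N$ times. As $0\leq\alpha_a\leq1$, we get $\int_0^\infty\|\dot\alpha\|_1dt\leq N^2$. Since $e^{t\widetilde Q}$ contracts the norm $\|\cdot\|_1$ of rows, Duhamel's formula concludes the proof.
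\end{proof}

By Lemmas \ref{l:size} and \ref{l:stab} and Proposition \ref{p:flux}, it remains to show that $c^*_{ij}\geq ch^{d/2}e^{-H_{ij}/h}$. Given $I$, let $H\leq H_{ij}$ be the least value of $H_{ab}$ with $a\in I$ and $b\notin I$. The minima in any one component of $\{\varphi<H\}$ are all in $I$ or all outside $I$. Some component of $\{\varphi\leq H\}$ contains minima of both kinds. Hence two components of $\{\varphi<H\}$ of different kinds meet at a separating saddle $\s$. By the first two claims of Proposition \ref{p:flux}, $\sum_{a\in I,\,b\notin I}c_{ab}\geq(1-o(1))\kappa_\s$. \qed

\medskip
\noindent{\bf Remark.} The rate $\OO(h)$ in Theorem \ref{t:EK}(ii) cannot be improved. For an even double well on $\R$ we have $Q_{12}=\widetilde Q_{12}(1+ah+\OO(h^2))$. Changing $\varphi^{(4)}$ at the minima changes the first correction to $M_n$ and not the one to $c_{12}$, so in general $a\neq0$. The error at $t=1/Q_{12}$ is then of order $h$.

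\section{Optimality and a three dimensional example}\label{s:ex}

\begin{theorem}\label{t:sharp}
{\rm(a)} Suppose that the interior of $K$ contains a critical point which is not a minimum. There is $c>0$ such that for small $h$ and $0<t\leq c/h$ the quotient in \eqref{eq:main} exceeds $e^{c/h}$, for some $x\in K$ and some point mass $\rho_0$ in $K$.

{\rm(b)} Let $d=1$ and $\varphi=(x^2-1)^2$, so that $S=1$. There are $C,c>0$ such that the following holds for small $h$. Let $F(t)=ae^{tQ'}b$, where $Q'$ is any $2\times2$ Markov generator and $a,b$ are non-negative vectors, all possibly depending on $h$. Then for $C/h\leq t\leq e^{S/h}$,
\[
\max_{j=1,2,3}\Big|\frac{F(jt)}{p_{jt}(-1,1)}-1\Big|\geq\frac{c\ell}t .
\]
\end{theorem}

\begin{proof}
(a) Let $f(x)=\chi((x-\s)/\sqrt h)$, where $\s$ is the critical point and $\chi\geq0$ is a fixed bump function. Then $\la-Lf,f\ra\leq C\|f\|^2$, and Jensen's inequality gives $\la e^{tL}f,f\ra\geq e^{-Ct}\|f\|^2$. On the other hand, by Lemma \ref{l:size},
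\[
\iint\bar p_t(x,y)f(x)f(y)\,d\mu\,d\mu\leq\la f,1\ra\max_n\int f\gamma_n\,dx\leq e^{-c/h}\|f\|^2 .
\]
So $p_t/\bar p_t\geq e^{c/h-Ct}$ at some pair of points near $\s$.

(b) Let $Z=\mu(\R)$. Let $u$ be the second eigenfunction, $Lu=-\lambda_*u$, normalized by $\la u,u\ra=Z$. It is odd, and we take it positive on $(0,\infty)$. By \eqref{eq:AQ} and Proposition \ref{p:flux}, $\lambda_*\asymp e^{-S/h}$. We have
\[
Zp^0_t(-1,1)=f(t):=1-(1+\eta)e^{-\lambda_*t},\qquad \eta=u(1)^2-1 .
\]
At $t=0$, \eqref{eq:g} and \eqref{eq:qB} give $\eta=\OO(\ell\lambda_*)$. We claim that $\eta\geq c\ell\lambda_*$.

Put $m(x)=\int_x^\infty u\,d\mu$. Then $hu'=\lambda_*me^{\varphi/h}$, so $u$ is increasing. Moreover
\[
Z\eta/2=\int_0^1(u(1)^2-u^2)\,d\mu-\int_1^\infty(u^2-u(1)^2)\,d\mu .
\]
On $[0,1]$ we have $m\geq cZ$. Since $|\varphi'(x)|\leq4x$ there, $\mu([0,x])\geq c(h/x)e^{-\varphi(x)/h}$ for $\sqrt h\leq x\leq1$. The first integral is therefore at least
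\[
u(1)\int_0^1u'(x)\,\mu([0,x])\,dx\geq c\ell\lambda_*Z .
\]
For $x\geq1$ we have $\mu([x,\infty))\leq C\sqrt h\,e^{-\varphi(x)/h}$. By the Cauchy--Schwarz inequality the second integral is
\[
\int_1^\infty2uu'\,\mu([x,\infty))\,dx\leq\frac{2\lambda_*}h\int_1^\infty m^2e^{\varphi/h}dx\leq\frac{C\lambda_*}{\sqrt h}\int_1^\infty(x-1)u^2d\mu\leq C\lambda_*Z .
\]
The last step uses $x-1\leq\varphi'$ and $\int\varphi'^2u^2d\mu\leq ChZ$, which follows from \eqref{eq:Witten}. This proves the claim.

Both $f$ and $F$ have the form $c_1+c_2e^{-c_3t}$. A non-constant function of this form satisfies
\[
F(0)=F(t)-\frac{(F(2t)-F(t))^2}{F(3t)-F(2t)} .
\]
In the given range of $t$, the values $f(t),f(2t),f(3t)$ and their successive differences are all of order $\lambda_*t$. Let $\varepsilon$ be the maximum in the statement, which we may assume small. By \eqref{eq:high}, $ZF(jt)=f(jt)(1+\OO(\varepsilon+1/t))$. Hence
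\[
0\leq ZF(0)=-\eta+\OO\big((\varepsilon+1/t)\lambda_*t\big),
\]
and $\varepsilon\geq c\ell/t$.
\end{proof}

Our last example concerns saddle connections. Bakhtin \cite{Ba} showed that a diffusion which follows a chain of saddles can remember how it passed the earlier ones. We combine this effect with a resonance, which makes the diffusion sensitive to a flat perturbation of $\varphi$.

\begin{theorem}\label{t:counter}
For every $d\geq3$ there are a Morse function $\varphi\in C^\infty(\R^d)$ satisfying \eqref{eq:hyp}, a minimum $\m_1$ and $\delta>0$ with the following property. If $\rho_0=\gamma_1$ or $\rho_0=\delta_{\m_1}$, then for no $\tau>0$ does $\rho(\tau e^{\delta/h})$ converge in the sense of distributions as $h\to0$.
\end{theorem}

\begin{proof}
We take $d=3$, with coordinates $(x,y,z)$; for $d>3$ add the squares of the remaining variables. Put
\[
\begin{gathered}
\s_0=(1,0,1),\quad \s_1=(0,0,1),\quad \s_2=(0,0,0),\quad \s_3=(0,1,0),\\
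\m_1=(2,0,1),\quad \m_2=(0,0,2),\quad \m_\pm=(0,1,\pm1).
\end{gathered}
\]
These are the vertices of a tree with the oriented edges
\[
\s_0\to\m_1,\quad \s_0\to\s_1,\quad \s_1\to\m_2,\quad \s_1\to\s_2,\quad \s_2\to\s_3,\quad \s_3\to\m_\pm ,
\]
all parallel to the axes. Near the vertices, in centred coordinates and up to additive constants, let $\varphi$ be
\[
\begin{aligned}
&\s_0:\ \tfrac12(-x^2+y^2+z^2),&\qquad&\s_1:\ \tfrac1{20}x^2+\tfrac12(y^2-z^2),\\
&\s_2:\ -\tfrac12x^2-y^2-x^2y+\tfrac12z^2,&&\s_3:\ \tfrac12(x^2+y^2-z^2),
\end{aligned}
\]
and $\frac12(x^2+y^2+z^2)$ at the minima. Along an edge, with coordinate $u$ and transverse coordinates $v,w$, interpolate by $f(u)+a(u)v^2+b(u)w^2$, where $f$ has negative derivative in the direction of the edge. On $\s_1\to\s_2$ add the term $-x^2y$ multiplied by a cut-off in $z$. On $\s_2\to\s_3$ add $-z\chi(y)\psi(x)$. Here $\chi\geq0$ is a non-zero bump function supported in the middle of the edge, and
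\[
\psi(x)=e^{-1/x}\sin\log\log(1/x)\ \text{ for small }x>0,\qquad \psi(x)=0\ \text{ for }x\leq0 .
\]
On $\s_0\to\m_1$ take $a=b=\frac12$ and make $\delta=\varphi(\s_0)-\varphi(\m_1)$ small. Then $\s_0$ is the only critical point on the boundary of the well of $\m_1$, and the wells of $\m_2,\m_\pm$ are deeper than $\delta$. In a thin neighbourhood of the tree the vertices are the only critical points. We extend $\varphi$ from such a neighbourhood, containing the closed well of $\m_1$, to a Morse function equal to $x^2+y^2+z^2$ near infinity.

Start the diffusion at $\s_0$. All statements below hold with probability $1-o(1)$, and all stages take time $\OO(\ell)$. During such a time $|\beta|\leq\ell$. So $X-\sqrt{2h}\,\beta$ solves the gradient equation up to an error $\OO(\varepsilon)$, where $\varepsilon=\ell\sqrt h$, and the differential equations below refer to this path.

With probability $\frac12+o(1)$ the diffusion leaves towards $\s_1$, and otherwise it goes to $\m_1$. In the first case it reaches a fixed small neighbourhood of $\s_1$ with $y$ and $z-1$ of size $\OO(\varepsilon)$. There $z-1$ is an unstable Ornstein--Uhlenbeck process of rate $1$, so the exit takes a time between $\ell/3$ and $\ell$. By reflection symmetry the exits towards $\m_2$ and $\s_2$ are equally likely. At the exit $ch^{1/10}\leq x\leq Ch^{1/30}$ and $y=\OO(\varepsilon)$; in particular $\varepsilon=o(x^2)$. The edge $\s_1\to\s_2$ is traversed in bounded time. It changes $x$ by a bounded factor and leaves $y=\OO(x^2)$.

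Near $\s_2$,
\[
\dot x=x(1+2y)+\OO(\varepsilon),\qquad \dot y=2y+x^2+\OO(\varepsilon),\qquad \dot z=-z+\OO(\varepsilon).
\]
Both $x$ and $|(x,y)|$ grow exponentially, and the latter reaches a small fixed value after a time of order $\ell$. Over this period $\int|y|\,dt=\OO(1)$ and $\int(\varepsilon/x)\,dt=o(1)$. The quotient $w=y/x^2$ is initially bounded and satisfies
\[
\dot w=1+o(1)-\big(4y+\OO(\varepsilon/x)\big)w .
\]
Hence $w\asymp\ell$ at the exit. The diffusion thus leaves along $\s_2\to\s_3$, with $x\asymp\ell^{-1/2}$ and $z=\OO(h^c)$.

Along that edge $x\asymp\ell^{-1/2}$ persists, so $\log\log(1/x)=\log(\frac12\log\ell)+o(1)$, and
\[
\dot z=-2b(y)z+\chi(y)\psi(x)+\OO(\varepsilon).
\]
Let $h\to0$ along the sequence on which $\sin\log(\frac12\log\ell)=\pm1$. Then $\pm\psi(x)\geq e^{-C\sqrt\ell}$, which is larger than any positive power of $h$. So the diffusion arrives near $\s_3$ with $z=o(1)$ and $\pm z\gg\varepsilon$, and it goes on to $\m_\pm$. Along this sequence we have shown that
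\[
q_1(\s_0)\to\tfrac12,\qquad q_2(\s_0)\to\tfrac14,\qquad q_\pm(\s_0)\to\tfrac14,\qquad q_\mp(\s_0)\to0 .
\]

Write $\kappa_{\s_0}/\widetilde M_1=ke^{-\delta/h}$, where $k>0$ is a constant. On the time scale $e^{\delta/h}$ the chain of Theorem \ref{t:EK}(i) leaves $\m_1$ at the rate $k+o(1)$. It jumps to $\m_2$ or to $\m_\pm$, each with probability $\frac12+o(1)$, and it leaves these states at the rate $o(1)$. By \eqref{eq:L1} and Theorem \ref{t:EK}(i), the mass of $\rho(\tau e^{\delta/h})$ near $\m_+$ tends to $\frac12(1-e^{-k\tau})$ along one sequence and to $0$ along the other.
\end{proof}

\end{document}
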